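\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Galois groups of number fields with small root discriminant}
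\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Galois number field of large degree and small root discriminant cannot be close to abelian. Rouse and Thorne showed that its Galois group has an irreducible character of large degree, and Leshin showed that the group cannot be solvable of small derived length. We find the true order of magnitude in both problems.

Our first result is the unconditional inequality $[L:\Q]\le \bigl(C\,\rd_L(1+\log \rd_L)\bigr)^{b}$, where $b$ is the largest character degree of $\Gal(L/\Q)$. It is optimal both for bounded root discriminant and for bounded $b$. We then show that the largest degree of a field of derived length at most $k\ge2$ and root discriminant at most $R$ has $(k-1)$-fold iterated logarithm of order $R(\log R)^2/\log\log R$. For fields of bounded nilpotency class, we obtain an asymptotic formula for the logarithm of the largest degree.
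\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In 1891, Minkowski proved that the discriminant of a number field grows at least exponentially with its degree. If $L$ has degree $n_L$ and absolute discriminant $d_L$, the natural normalization is therefore the root discriminant
\[ \rd_L:=d_L^{1/n_L}. \]
Analytic methods give $\rd_L\ge 4\pi e^\gamma-o(1)$ as $n_L\to\infty$ (see Odlyzko's survey \cite{Odl}). No general lower bound can tend to infinity, since Golod and Shafarevich \cite{GS} constructed infinite class field towers, along which the root discriminant is constant. On the other hand, only finitely many abelian fields have root discriminant below a given bound. This raises the question of how close to abelian a field of large degree and small root discriminant can be.

Leshin \cite{Les} measured closeness by the derived length. He proved that a number field has only finitely many solvable extensions of bounded derived length and bounded root discriminant, and he remarked that his proof does not yield an effective bound. Rouse and Thorne \cite{RT} measured it by
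\[ b(G):=\max_{\chi\in\Irr(G)}\chi(1), \]
which equals $1$ exactly when $G$ is abelian. They gave two lower bounds for $b(\Gal(L/K))$, the stronger of which assumes the Artin conjecture and the Generalized Riemann Hypothesis. For fixed $K$ and bounded $\rd_L$, even the conditional bound is a small power of $\log n_L$.

Our first main result removes both hypotheses and reaches $\log n_L$ itself.

\begin{thma}
There is an absolute constant $C$ such that every Galois extension of number fields $L/K$, with group $G$, satisfies
\[ n_L\le \bigl(C\,\rd_L\,(1+\log\rd_L)\bigr)^{\,n_K\, b(G)}. \]
In particular,
\[ b(G)\gg \frac{\log n_L}{n_K(1+\log \rd_L)}. \]
\end{thma}

To discuss optimality, we introduce three extremal functions.

\begin{defi}
Let $R\ge1$. We denote by $B_b(R)$, $S_k(R)$ and $N_c(R)$ the supremum of $n_L$ over the Galois extensions $L/\Q$ with $\rd_L\le R$ whose group $G$, respectively, has $b(G)\le b$, is solvable of derived length at most $k$, and is nilpotent of class at most $c$.
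\end{defi}

Theorem~A is sharp in the degree and in the discriminant.

\begin{thmb}
\begin{enumerate}
\item There are infinitely many Galois extensions $L/\Q$ of bounded root discriminant with $b(\Gal(L/\Q))\le 3\log n_L$.
\item For every integer $b\ge1$, we have $B_b(R)=R^{\,b+o(1)}$ as $R\to\infty$.
\end{enumerate}
\end{thmb}

Next comes a sharp form of Leshin's theorem over $\Q$. An effective version over any base field is given in Corollary~\ref{cor:effective}. We write $\log_j$ for the $j$-fold iterated logarithm.

\begin{thmc}
Let $k\ge2$ and put $\Phi(R):=e^{-2\gamma}R(\log R)^2/\log\log R$. As $R\to\infty$,
\[ \bigl(4^{1-k}+o(1)\bigr)\Phi(R)\le \log_{k-1}S_k(R)\le \bigl(\tfrac12+o(1)\bigr)\Phi(R). \]
\end{thmc}

We do not determine the leading constant in Theorem~C. For nilpotent fields we can do so.

\begin{thmd}
Let $c\ge2$. As $R\to\infty$,
\[ \log N_c(R)\sim \frac{(c-1)^{c-1}}{c^{\,c+1}}\cdot\frac{(\log R)^c}{(\log\log R)^{c-1}}. \]
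\end{thmd}

For instance, $\log N_2(R)\sim(\log R)^2/(8\log\log R)$. The fields that attain the bound in Theorem~D are tame $\ell$-extensions, for a prime $\ell$ of size about $(\log R)^{1/(c-1)}$.

The upper bounds are proved in two steps.
\begin{enumerate}
\item \emph{Averaging conductors.} The root discriminant of an abelian extension records the mean of the conductor exponents of its characters. Few characters of an inertia group have small conductor, so this mean controls the order of the group. Bounding abelian extensions through their different in this way goes back to Frey, Perret and Stichtenoth \cite{FPS}. We need the local inequality with its best constant.
\item \emph{Reduction to abelian layers.} We bound $|G|$ in terms of abelianizations of subgroups of small index. Lubotzky and Weiss \cite{LW} argued similarly to show that groups of bounded derived length do not give expanders. The index of the subgroup ends up in the exponent, so for Theorem~A it must be at most $b(G)$. The known abelian subgroups, of index $b(G)^{O(1)}$, are too small for this purpose.
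\end{enumerate}

In \S~\ref{sec:statements} we list the results that we quote and state the two inequalities behind these steps. In \S~\ref{sec:tools} we study abelian extensions. We prove Theorems~A and~B in \S~\ref{sec:characters}, Theorem~C in \S~\ref{sec:derived}, and Theorem~D in \S~\ref{sec:nilpotent}. The Appendix contains an extremal estimate for common divisors, which produces the constant in Theorem~D.

\section*{Notation}
Throughout, $K$ and $L$ are number fields, $p$ and $\ell$ are primes, and $q$ is a prime power.
\begin{itemize}
\item $n_K$, $d_K$ and $\rd_K$ are the degree, absolute discriminant and root discriminant of $K$. Recall that $K\subset L$ implies $\rd_K\le\rd_L$.
\item $h_K$ and $h_K^{\rm nar}$ are the class number and the narrow class number of $K$.
\item $\cL(x):=1+\log x$ for $x\ge1$. Note that $\cL(x)\le2\sqrt x$.
\item $\log_j$ and $\exp_j$ are the $j$-fold iterates of $\log$ and $\exp$.
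\item $\gamma$ is Euler's constant, $\Lambda$ is the von Mangoldt function, and $\theta(x;m,1):=\sum\log p$, summed over $p\le x$ with $p\equiv1\pmod m$.
\item $H^\ab:=H/[H,H]$, and $G=G_1\supset G_2\supset\cdots$ is the lower central series of $G$.
\item $w(N):=(1-1/N)\,N^{1/(N-1)}$ for integers $N\ge2$.
\end{itemize}

\section{Framework and main inequalities}\label{sec:statements}
\subsection{Quoted results}
We freely use class field theory and the conductor--discriminant formula \cite{Neu}, and the prime number theorem in a fixed arithmetic progression. We also need the following facts from group theory.
\begin{itemize}
\item[(G1)] Every finite group $G$ has an abelian normal subgroup of index at most $b(G)^{16}$. Indeed, the Fitting subgroup has index at most $b(G)^4$ by Cossey, Halasi, Mar\'oti and Nguyen \cite{CHMN}, who sharpened a theorem of Gluck \cite{Glu}. Applying \cite[Theorem 12.26]{IsaC} to its Sylow subgroups gives an abelian subgroup of index at most $b(G)^8$ in $G$. The Chermak--Delgado theorem \cite[Theorem 1.41]{IsaF} gives a normal one at the cost of squaring the index. This is our only use of the classification of finite simple groups.
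\item[(G2)] A group $Q$ of order $m$ has $|H_2(Q,\Z)|\le m^{\log m/\log 2}$. This follows by restriction to Sylow subgroups from Green's bound $p^{a(a-1)/2}$ for groups of order $p^a$ \cite{Gre}.
\item[(G3)] The part of degree $j$ of a free Lie ring has a $\Z$-basis consisting of bracketings of the Lyndon words of length $j$. On $t$ letters, the number of these words is at most $t^j/j$, and equals $t^j/j+O_j(t^{j/2})$ \cite{Reu}.
\item[(G4)] If $\ell>c$, the Baker--Campbell--Hausdorff formula turns a finite Lie algebra $\ff$ over $\F_\ell$, nilpotent of class at most $c$, into a group of the same class. Ideals become normal subgroups, and $[\ff,\ff]$ becomes the Frattini subgroup (Lazard; see \cite[Chapter 10]{Khu}).
\end{itemize}
From number theory we quote the following.
\begin{itemize}
\item[(N1)] Some imaginary quadratic field has an infinite Hilbert class field tower \cite{GS}.
\item[(N2)] The relative class number of $\Q(\zeta_m)$ satisfies $\log h_m^-\sim\frac14\vp(m)\log m$ as $m\to\infty$ \cite[Theorem 4.20]{Was}.
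\item[(N3)] Let $\ell$ be odd and let $S$ be a set of $t$ primes congruent to $1$ modulo $\ell$. The Galois group of the maximal pro-$\ell$ extension of $\Q$ unramified outside $S$ has a presentation with $t$ generators and $t$ relators, all lying in the Frattini subgroup of the free pro-$\ell$ group \cite[\S 11.4]{Koc}.
\item[(N4)] For fixed $\vartheta<1/2$ we have $\sum_{m\le x^\vartheta}|\theta(x;m,1)-x/\vp(m)|\ll_\vartheta x/(\log x)^2$. This is a case of the Bombieri--Vinogradov theorem \cite[Chapter 17]{IK}.
\end{itemize}

\subsection{Main inequalities and a first consequence}
The arithmetic input is a bound that is uniform in the base field.

\begin{thm}[Abelian layers]\label{thm:layer}
There is an absolute constant $C_0\ge2$ with the following property. If $L/K$ is abelian and $\varrho:=\rd_L/\rd_K$, then
\begin{equation}\label{eq:layer}
n_L\le\Bigl(C_0\,\rd_K^{1/2}\,\cL(\rd_K)\,\varrho\,\cL(\varrho)\Bigr)^{n_K}.
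\end{equation}
In particular,
\begin{equation}\label{eq:layer2}
n_L\le\bigl(2C_0\,\rd_L\,\cL(\rd_L)\bigr)^{n_K}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:effective}
There is an absolute constant $C_1$ such that, if $K=K_0\subset\dots\subset K_k=L$ and each $K_{j+1}/K_j$ is abelian, then
\[ n_L\le\exp_k\bigl(C_1\,n_K\,\cL(\rd_L)\bigr). \]
\end{cor}
\begin{proof}
Put $\beta=\log\bigl(2C_0\rd_L\cL(\rd_L)\bigr)$, so that $1\le\beta\ll\cL(\rd_L)$, and put $X_j=2\beta n_{K_j}$. By \eqref{eq:layer2},
\[ \log X_{j+1}\le\log(2\beta)+\beta n_{K_j}\le X_j. \]
Hence $n_L\le X_k\le\exp_k(X_0)$.
\end{proof}

Together with Hermite's theorem, this makes Leshin's finiteness theorem effective. The group theoretic input for Theorem~A is as follows.

\begin{thm}\label{thm:group}
There is an absolute constant $C_2$ such that every finite group $G$ has a subgroup $H$ with
\[ [G:H]\le b(G)\qquad\text{and}\qquad |G|\le \exp\bigl(C_2(\log b(G))^2\bigr)\,|H^\ab|. \]
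\end{thm}

\section{Arithmetic tools}\label{sec:tools}
\subsection{Mean conductors}
Let $L/K$ be abelian with group $G$. For a prime $\fp$ of $K$, let $e_\fp$ be its ramification index, let $f(\chi,\fp)$ be its exponent in the conductor of $\chi\in\Irr(G)$, and put
\[ \delta_\fp:=\frac1{|G|}\sum_{\chi\in\Irr(G)}f(\chi,\fp). \]
The conductor--discriminant formula reads
\begin{equation}\label{eq:cd}
\sum_\fp\delta_\fp\log N\fp=n_K\log(\rd_L/\rd_K).
\end{equation}
The subgroup generated by the inertia groups has order at most $\prod_\fp e_\fp$, and its fixed field lies in the narrow Hilbert class field of $K$. Thus
\begin{equation}\label{eq:inertia}
[L:K]\le h_K^{\rm nar}\prod_\fp e_\fp.
\end{equation}
We shall use the bounds
\begin{equation}\label{eq:w}
\max\Bigl(0,\frac{\log N-1}{N-1}\Bigr)\le\log w(N)\le\frac{\log N}{N}\qquad(N\ge2).
\end{equation}
They follow from $w(2)=1$, from $\log N\le N-1$, and from $-1/(N-1)\le\log(1-1/N)\le-1/N$.

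\begin{lem}\label{lem:local}
Write $N=N\fp$. Then $\delta_\fp\ge1-1/e_\fp$ and $e_\fp\le w(N)\,N^{\delta_\fp}$.
\end{lem}
\begin{proof}
Let $U=U^0\supset U^1\supset\cdots$ be the filtration of the units of $K_\fp$. The index $u_i=[U:U^i]$ is $1$ for $i=0$ and $(N-1)N^{i-1}$ for $i\ge1$. The reciprocity map sends $U$ onto the inertia group $I$, and $f(\chi,\fp)\le i$ if and only if $\chi$ is trivial on the image of $U^i$. At most $u_i$ characters of $I$ have this property. All $e_\fp$ characters of $I$ have the same number of extensions to $G$, so the proportion of $\chi\in\Irr(G)$ with $f(\chi,\fp)>i$ is at least $1-u_i/e_\fp$. Summing over $0\le i<j$ gives
\begin{equation}\label{eq:mean}
\delta_\fp\ge j-\frac{N^{j-1}}{e_\fp}\qquad(j\ge1).
\end{equation}
The case $j=1$ is the first claim.

For the second claim, choose $j\ge1$ with $u_{j-1}\le e_\fp\le u_j$. By \eqref{eq:mean},
\[ \log e_\fp-\delta_\fp\log N\le g(\log e_\fp),\qquad g(x):=x-\bigl(j-N^{j-1}\exp(-x)\bigr)\log N. \]
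Direct substitution gives $g(\log u_j)=\log w(N)$. It also gives $g(\log u_{j-1})=\log w(N)$ if $j\ge2$, and $g(\log u_0)=0\le\log w(N)$ if $j=1$. Since $g$ is convex, $g(\log e_\fp)\le\log w(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
By \eqref{eq:cd}, \eqref{eq:inertia}, \eqref{eq:w} and Lemma~\ref{lem:local},
\begin{equation}\label{eq:global}
[L:K]\le h_K^{\rm nar}\,\varrho^{\,n_K}\exp\Bigl(\sum_{e_\fp>1}\frac{\log N\fp}{N\fp}\Bigr).
\end{equation}
Put $y=\cL(\varrho)$. Since $\sum_{\fp\mid p}\log N\fp\le n_K\log p$, the primes $\fp$ above some $p\le y$ contribute at most
\[ n_K\sum_{p\le y}\frac{\log p}{p}=n_K\bigl(\log y+O(1)\bigr) \]
to the sum in \eqref{eq:global}. A ramified prime has $\delta_\fp\ge1/2$, so by \eqref{eq:cd} the remaining primes contribute at most $2n_K(\log\varrho)/y\le2n_K$.

Every ideal class of $K$ contains an integral ideal of norm at most $d_K^{1/2}$. For $s=1+1/\cL(\rd_K)$ this gives
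\[ h_K^{\rm nar}\le2^{n_K}h_K\le2^{n_K}d_K^{s/2}\zeta(s)^{n_K}\le\bigl(7\,\rd_K^{1/2}\cL(\rd_K)\bigr)^{n_K}. \]
As $n_L\le2^{n_K}[L:K]$, we obtain \eqref{eq:layer}. The inequalities $\cL(\rd_K)\le2\,\rd_K^{1/2}$ and $\varrho\le\rd_L$ then give \eqref{eq:layer2}.
\end{proof}

\subsection{Abelian fields}
Over $\Q$, Lemma~\ref{lem:local} shows that cyclotomic fields are asymptotically extremal.

\begin{prop}\label{prop:abelian}
As $R\to\infty$,
\[ S_1(R)\sim e^{-2\gamma}\,\frac{R\log R}{\log\log R}. \]
Moreover, there are integers $m=m(R)$ with $\rd_{\Q(\zeta_m)}\le R$ and $\vp(m)\sim S_1(R)$.
\end{prop}
\begin{proof}
Mertens' product formula and the estimate $\sum_{p\le y}\log p/(p-1)=\log y-\gamma+o(1)$ give
\begin{equation}\label{eq:mertens}
\prod_{p\le y}w(p)\sim e^{-2\gamma}\frac{y}{\log y}.
\end{equation}

Let $L/\Q$ be abelian with $\rd_L\le R$. Put $y=\log R$ and $S=\{p: e_p>p^{\delta_p}\}$. By \eqref{eq:cd}, \eqref{eq:inertia} and Lemma~\ref{lem:local},
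\[ n_L\le R\prod_{p\in S}w(p). \]
Each $p\in S$ is ramified, so $e_p>p^{1/2}$, and therefore $\delta_p>1-p^{-1/2}$. Treating the primes $p\le\sqrt y$ trivially and using \eqref{eq:cd} for the others, we find that $\sum_{p\in S}\log p\le(1+o(1))y$.

Now put $a_p=\log w(p)-(\log p)/y$. By \eqref{eq:w}, we have $a_p\le0$ for $p>y$ and $a_p\ge-1/y$ for $p\le y$. Hence $\sum_{p\in S}a_p\le\sum_{p\le y}a_p+o(1)$. Since $\sum_{p\le y}\log p\sim y$, it follows that
\[ \sum_{p\in S}\log w(p)\le\sum_{p\le y}\log w(p)+o(1). \]
With \eqref{eq:mertens}, this proves the upper bound.

For the lower bound, recall that $\rd_{\Q(\zeta_m)}=m\prod_{p\mid m}p^{-1/(p-1)}$. Fix $0<\ve<1$ and put
\[ y=(1-\ve)\log R,\qquad P=\prod_{p\le y}p,\qquad r=\rd_{\Q(\zeta_P)}. \]
Let $\ell$ be the largest prime not exceeding $R/r$. As $r\le P=R^{1-\ve+o(1)}$, we have $\ell\sim R/r$ and $\ell>y$ for large $R$. For $m=P\ell$ we get $\rd_{\Q(\zeta_m)}\le r\ell\le R$ and
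\[ \vp(m)=(\ell-1)\,r\prod_{p\le y}w(p)\sim(1-\ve)e^{-2\gamma}\frac{R\log R}{\log\log R}. \]
Letting $\ve$ tend to $0$ slowly completes the proof.
\end{proof}

\subsection{Multiquadratic layers}
The following standard construction shows that the bound \eqref{eq:layer2} must be exponential in $n_K$.

\begin{lem}\label{lem:units}
Let $K/\Q$ be Galois, and let $K^\sharp$ be obtained from $K$ by adjoining the square roots of all its units. Then $K^\sharp/\Q$ is Galois, $K^\sharp/K$ is abelian, and
\[ [K^\sharp:K]\ge2^{n_K/2},\qquad \rd_{K^\sharp}\le4\,\rd_K. \]
\end{lem}
\begin{proof}
The unit group is stable under $\Gal(K/\Q)$, so $K^\sharp/\Q$ is Galois. By Kummer theory, $\Gal(K^\sharp/K)$ is dual to $\cO_K^\times/(\cO_K^\times)^2$. This group has order $2^{r_1+r_2}\ge2^{n_K/2}$, where $(r_1,r_2)$ is the signature of $K$. A non-trivial character cuts out a field $K(\sqrt u)$ with $u$ a unit, so its conductor divides $4\cO_K$. Now apply \eqref{eq:cd}.
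\end{proof}

\section{Character degrees}\label{sec:characters}
\subsection{The upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:group}]
Write $b=b(G)$. By (G1), there is an abelian normal subgroup $A$ of index $m\le b^{16}$. Put $M=m^{\log m/\log 2}$.

Let $\lambda\in\Irr(A)$ and choose $\chi\in\Irr(G)$ lying over $\lambda$. All the $G$-conjugates of $\lambda$ occur in $\chi|_A$, so there are at most $b$ of them. Hence $\lambda$ is invariant under a member of
\[ \mathcal H:=\{H:\ A\le H\le G,\ [G:H]\le b\}. \]
The $H$-invariant characters of $A$ are the characters of $A/[A,H]$. Therefore
\[ |A|=|\Irr(A)|\le\sum_{H\in\mathcal H}\bigl|A/[A,H]\bigr|. \]
Each subgroup of $G/A$ is generated by at most $\log m/\log2$ elements, so $|\mathcal H|\le M$. Moreover, the five-term sequence in homology contains the exact sequence
\[ H_2(H/A,\Z)\longrightarrow A/[A,H]\longrightarrow H^\ab. \]
By (G2), it gives $|A/[A,H]|\le M|H^\ab|$. We conclude that
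\[ |G|=m|A|\le mM^2\max_{H\in\mathcal H}|H^\ab|. \]
Finally, $\log(mM^2)\ll(\log b)^2$, both sides being zero when $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Write $b=b(G)$ and take $H$ as in Theorem~\ref{thm:group}. Let $E\subset F$ be the subfields of $L$ fixed by $H$ and by $[H,H]$. Then $F/E$ is abelian with group $H^\ab$, and we have $n_E\le bn_K$ and $\rd_F\le\rd_L$. By \eqref{eq:layer2},
\[ n_L=n_K|G|\le n_K\exp\bigl(C_2(\log b)^2\bigr)\bigl(2C_0\,\rd_L\,\cL(\rd_L)\bigr)^{bn_K}. \]
The first two factors are $\exp(O(bn_K))$, and the theorem follows.
\end{proof}

\subsection{Optimality}
We use the elementary fact that $b(G)$ is at most the index of any abelian subgroup of $G$.

\begin{proof}[Proof of Theorem~B]
(1) Let $K$ run through the layers of the tower in (N1). These fields are Galois over $\Q$ and have the same root discriminant. By Lemma~\ref{lem:units}, the fields $L=K^\sharp$ have bounded root discriminant and unbounded degree, and
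\[ b(\Gal(L/\Q))\le n_K\le\frac{2}{\log2}\log n_L\le3\log n_L. \]

(2) The upper bound is contained in Theorem~A. For the lower bound we use moduli for which the Carmichael function is small, in the spirit of \cite{EPS}.

Fix $\ve>0$ and a cyclic field $K$ of degree $b$. Choose $M$ with $K\subset\Q(\zeta_M)$ and $\vp(M)/M<\ve$. Let $m$ be the product of the primes $p\le x$ with $p\equiv1\pmod M$, where $x$ is the largest integer for which $m\,\rd_K\le R$. Then
\[ \log m\sim x/\vp(M)\sim\log R. \]
The primes dividing $m$ split completely in $K$, so $(\cO_K/m\cO_K)^\times$ has order $\vp(m)^b=R^{\,b+o(1)}$. Its exponent $\lambda$ divides $M\cdot{\rm lcm}(1,\dots,\lfloor x/M\rfloor)$. Hence
\[ \log\lambda\le(1+o(1))\,x/M\le(\ve+o(1))\log R. \]
The group $\cO_K^\times$ is generated by at most $b$ elements, so its image modulo $m$ has order at most $\lambda^b$.

Let $L$ be the ray class field of $K$ modulo $m\cO_K$. It is Galois over $\Q$, and $b(\Gal(L/\Q))\le b$. All characters of $\Gal(L/K)$ have conductor dividing $m\cO_K$, so $\rd_L\le m\,\rd_K\le R$ by \eqref{eq:cd}. Finally,
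\[ n_L\ge\vp(m)^b/\lambda^b\ge R^{\,b(1-\ve)+o(1)}. \]
Since $\ve$ is arbitrary, the proof is complete.
\end{proof}

\section{Derived length}\label{sec:derived}
By Proposition~\ref{prop:abelian}, we have $\Phi(R)\sim S_1(R)\log R$. The size of $\log_{k-1}S_k(R)$ is decided by the first two layers of the derived series, and each further layer adds one exponential.

\begin{proof}[Proof of Theorem~C]
We begin with the upper bound for $k=2$. Let $L/\Q$ be metabelian with $\rd_L\le R$, and let $K$ be its maximal abelian subfield. By \eqref{eq:layer},
\[ \log n_L\le n_K\bigl(\log R-\tfrac12\log\rd_K+O(\log\log R)\bigr). \]
If $\rd_K\le R/\log R$, then $n_K\le S_1(R/\log R)=o(S_1(R))$, and the right-hand side is $o(\Phi(R))$. Otherwise the expression in parentheses is $(\frac12+o(1))\log R$, while $n_K\le S_1(R)$. Thus
\[ \log S_2(R)\le\bigl(\tfrac12+o(1)\bigr)\Phi(R). \]
For $k\ge3$, apply Corollary~\ref{cor:effective} over the maximal metabelian subfield. This gives
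\[ S_k(R)\le\exp_{k-2}\bigl(C_1S_2(R)\cL(R)\bigr), \]
so that $\log_{k-1}S_k(R)\le\log S_2(R)+O(\log\log R)$, as required.

For the lower bound, put $R'=4^{2-k}R$ and take $m=m(R')$ as in Proposition~\ref{prop:abelian}. Let $K_2$ be the Hilbert class field of $\Q(\zeta_m)$. It is Galois and metabelian over $\Q$, with $\rd_{K_2}\le R'$. Since $\log m\ge\log\vp(m)\sim\log R$, (N2) gives
\[ \log n_{K_2}\ge\bigl(\tfrac14+o(1)\bigr)S_1(R')\log R=\bigl(4^{1-k}+o(1)\bigr)\Phi(R). \]
Define $K_{j+1}=K_j^\sharp$ for $2\le j<k$. By Lemma~\ref{lem:units}, the extension $K_k/\Q$ is Galois of derived length at most $k$, and $\rd_{K_k}\le R$. Put $Y_j=n_{K_j}/4$. For large $R$ we have $Y_j\ge1$, so $Y_{j+1}\ge4^{Y_j}Y_j\ge\exp(Y_j)$. Hence
\[ \log_{k-1}S_k(R)\ge\log_{k-1}Y_k\ge\log Y_2\ge\bigl(4^{1-k}+o(1)\bigr)\Phi(R).\qedhere \]
\end{proof}

\section{Nilpotency class}\label{sec:nilpotent}
In this section $c\ge2$ is fixed, and implied constants may depend on it. We put
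\[ X=\log R,\qquad T=\frac X{\log X},\qquad \kappa_c=\max_{\tau\ge0}\tau^{c-1}(1-\tau)=\frac{(c-1)^{c-1}}{c^c}. \]
Theorem~D asserts that $\log N_c(R)\sim(\kappa_c/c)XT^{c-1}$.

\subsection{The upper bound}
Let $A$ be a finite abelian group and let $q=\ell^a$. Put $r_q(A)=\dim_{\F_\ell}\ell^{a-1}A/\ell^aA$. In any decomposition of $A$ into cyclic groups, $r_q(A)$ is the number of factors whose order is divisible by $q$. It does not increase on passing to a quotient, and
\begin{equation}\label{eq:order}
\sum_q\Lambda(q)\,r_q(A)=\log|A|.
\end{equation}

\begin{lem}\label{lem:lcs}
For every finite group $G$ and every $j\ge1$,
\[ \log|G_j/G_{j+1}|\le\frac1j\sum_q\Lambda(q)\,r_q(G^\ab)^j. \]
\end{lem}
\begin{proof}
Write $G^\ab=\langle a_1\rangle\oplus\dots\oplus\langle a_s\rangle$. The Lie ring $\bigoplus_jG_j/G_{j+1}$ is generated by the $a_i$. By (G3), the group $G_j/G_{j+1}$ is generated by bracketings of the Lyndon words $v$ of length $j$ in these letters. By multilinearity, the bracketing of $v$ is killed by the greatest common divisor $g(v)$ of the orders of its letters. Thus
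\[ \log|G_j/G_{j+1}|\le\sum_v\log g(v)=\sum_q\Lambda(q)\,\#\{v:\ q\mid g(v)\}. \]
The words counted on the right are the Lyndon words of length $j$ on an alphabet of $r_q(G^\ab)$ letters. The lemma follows from (G3).
\end{proof}

The next estimate is proved in the Appendix.

\begin{lem}\label{lem:gcd}
Let $\cM$ be a set of positive integers with $\sum_{m\in\cM}\log m\le X$, and put $\nu_q=\#\{m\in\cM:\ q\mid m\}$. As $X\to\infty$, uniformly in $\cM$,
\[ \sum_q\Lambda(q)\,\nu_q^c\le(\kappa_c+o(1))\,XT^{c-1}. \]
\end{lem}

\begin{proof}[Proof of the upper bound in Theorem~D]
Let $L/\Q$ be Galois with $\rd_L\le R$ and with group $G$ nilpotent of class at most $c$. Let $F$ be the maximal abelian subfield of $L$. We write $r_q=r_q(G^\ab)$, and $e_p$, $\delta_p$ refer to $F/\Q$.

The group $G^\ab$ is a quotient of the product of its inertia groups, and the inertia group at $p$ is a quotient of $\Z_p^\times$. Its $\ell$-part is cyclic of order dividing $p-1$ if $\ell\ne p$, and needs at most two generators if $\ell=p$. Hence
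\begin{equation}\label{eq:rank}
r_q\le2+\#\{p:\ q\mid e_p\text{ and }q\mid p-1\}.
\end{equation}
By \eqref{eq:cd} and Lemma~\ref{lem:local}, we have
\begin{equation}\label{eq:budget}
\sum_p(1-1/e_p)\log p\le X.
\end{equation}
So $O(T)$ primes ramify in $F$, and $r_q\ll T$ for all $q$. Proposition~\ref{prop:abelian} gives $\log|G^\ab|\ll X$, and \eqref{eq:order} then yields
\begin{equation}\label{eq:crude}
\sum_q\Lambda(q)\,r_q^j\ll XT^{j-1}\qquad(1\le j\le c).
\end{equation}
By Lemma~\ref{lem:lcs}, it follows that
\begin{equation}\label{eq:top}
\log|G|\le\frac1c\sum_q\Lambda(q)\,r_q^c+O(XT^{c-2}).
\end{equation}

Put $Q=\sqrt{\log X}$. The terms with $q\le Q$ contribute $O(QT^c)=o(XT^{c-1})$ to \eqref{eq:top}. To treat the others, let $\cM=\{p-1:\ e_p>Q\}$. By \eqref{eq:budget},
\[ \sum_{m\in\cM}\log m\le X':=\frac{X}{1-1/Q}. \]
For $q>Q$, \eqref{eq:rank} gives $r_q\le\nu_q+2$, and therefore $r_q^c\le\nu_q^c+2c\,r_q^{c-1}$. We apply Lemma~\ref{lem:gcd} with $X'\sim X$ in place of $X$, and \eqref{eq:crude} with $j=c-1$. This gives
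\[ \sum_{q>Q}\Lambda(q)\,r_q^c\le(\kappa_c+o(1))XT^{c-1}. \]
Inserting this in \eqref{eq:top} completes the proof.
\end{proof}

\subsection{The lower bound}
\begin{lem}\label{lem:construction}
Let $\ell>c$, and let $S$ be a set of $t\ge1$ primes congruent to $1$ modulo $\ell$. There is a Galois extension $L/\Q$, nilpotent of class at most $c$, with
\[ \rd_L\le\prod_{p\in S}p\qquad\text{and}\qquad\log n_L\ge\Bigl(\frac{t^c}{c}-O(t^{c-1})\Bigr)\log\ell. \]
\end{lem}
\begin{proof}
Let $\ff$ be the free nilpotent Lie algebra of class $c$ over $\F_\ell$ on generators $x_1,\dots,x_t$. By (G3), its dimension is $t^c/c+O(t^{c-1})$. We regard $\ff$ as a group by (G4). It is generated by the $x_i$, because they generate it modulo its Frattini subgroup.

Map the free pro-$\ell$ group of (N3) onto $\ff$. The $t$ relators go to elements $z_1,\dots,z_t$ of $[\ff,\ff]$. The ideal $\mathfrak a$ that they generate is spanned by the brackets
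\[ [x_{i_1},[\dots,[x_{i_j},z_h]\dots]],\qquad0\le j\le c-2,\quad 1\le h\le t. \]
Hence $\dim\mathfrak a\le(c-1)t^{c-1}$. The group $\ff/\mathfrak a$ is a quotient of the Galois group in (N3), so it is the group of an extension $L/\Q$ unramified outside $S$. This extension has the required class and degree. It is tamely ramified, because $\ell\notin S$, so the exponent of each $p\in S$ in $\rd_L$ is less than $1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~D]
Fix $0<\alpha<1/(c-1)$, and put $Y=X^\alpha$ and $x=2XY$. We have $Y\le x^{\alpha/(1+\alpha)}$ and $\alpha/(1+\alpha)<1/2$. The interval $(Y/2,Y]$ contains $\gg Y/\log X$ primes, so by (N4) one of them, say $\ell$, satisfies
\[ \theta(x;\ell,1)\ge\frac{x}{\ell-1}-O_\alpha\Bigl(\frac X{\log X}\Bigr)\ge X \]
when $X$ is large. We can therefore choose a set $S$ of $t=\lfloor X/\log x\rfloor$ primes $p\le x$ with $p\equiv1\pmod\ell$. Their product is at most $x^t\le R$. Since $t\sim T/(1+\alpha)$ and $\log\ell\sim\alpha\log X$, Lemma~\ref{lem:construction} gives
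\[ \log N_c(R)\ge\Bigl(\frac{\alpha}{c(1+\alpha)^c}+o(1)\Bigr)XT^{c-1}. \]
As $\alpha$ tends to $1/(c-1)$, the quantity $\alpha/(1+\alpha)^c$ tends to $\kappa_c$. This proves Theorem~D.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:gcd}]
Write $|\cM|=\tau T$. The elements of $\cM$ are distinct, so $\log(|\cM|!)\le X$ and $\tau\le1+o(1)$. We also have
\begin{equation}\label{eq:first}
\sum_q\Lambda(q)\,\nu_q=\sum_{m\in\cM}\log m\le X.
\end{equation}
Fix $0<\eta<1$, and call $q$ \emph{popular} if $\nu_q\ge\eta T$. By \eqref{eq:first}, the other prime powers contribute at most $\eta^{c-1}XT^{c-1}$ to $\sum_q\Lambda(q)\nu_q^c$.

A prime power dividing a popular one is popular. Hence the popular prime powers are exactly those dividing a certain integer $W$. By \eqref{eq:first},
\[ \log W=\sum_{q\mid W}\Lambda(q)\le\frac{X}{\eta T}=\frac{\log X}{\eta}. \]
The divisor bound shows that $W$ has $O_\eta(X^{\eta/2})$ divisors.

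For $m\in\cM$, write $m=\gcd(m,W)\,m'$. The pair $(\gcd(m,W),m')$ determines $m$. So the number of $m\in\cM$ with $m'\le X^{1-\eta}$ is $O_\eta(X^{1-\eta/2})=o(T)$, and
\[ \sum_{m\in\cM}\log m'\ge\bigl((1-\eta)\tau-o(1)\bigr)X. \]
Consequently,
\[ \sum_{q\mid W}\Lambda(q)\,\nu_q=\sum_{m\in\cM}\log\gcd(m,W)\le\bigl(1-(1-\eta)\tau+o(1)\bigr)X. \]
Using $\nu_q\le\tau T$ for the popular $q$, we obtain
\begin{align*}
\sum_q\Lambda(q)\,\nu_q^c&\le\bigl(\eta^{c-1}+\tau^{c-1}(1-\tau)+\eta\tau^c+o(1)\bigr)XT^{c-1}\\
&\le\bigl(\kappa_c+2\eta+o(1)\bigr)XT^{c-1}.
\end{align*}
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
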